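\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\textsf{On tilings defined by arbitrary Coxeter groups of finite rank}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7pt}

\begin{quote}
Waldspurger tiled the dual cone $C^*$ of the chamber $C$ of a finite reflection group by the cones $(1-w)C^\circ$. Bibikov and Zhgoon found an analogue for cocompact hyperbolic reflection groups and showed that it fails in the presence of cusps. We prove a tiling theorem for every finitely generated Coxeter group, acting on a space with an invariant form of any signature. The tiles are built from the faces of $C$ and the imaginary cones of parabolic subgroups, and the remainder is an explicit set of measure zero. For hyperbolic groups of finite covolume we list all the points missed by the earlier tiles. The invariant form is necessary: for a Kac--Moody Weyl group the cones $(1-w)C^\circ$ are disjoint if and only if the Cartan matrix is symmetrizable.
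\end{quote}

\section{Introduction}

Let $V$ be an $n$-dimensional real vector space with a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ of arbitrary signature. We write $x^2=(x,x)$. Let $\Pi\subset V$ be a finite set of vectors with $e^2=1$ such that for distinct $e,f\in\Pi$ either $(e,f)=-\cos(\pi/m)$ with an integer $m\ge2$, or $(e,f)\le-1$. Assume that there is a vector $\rho$ with $(\rho,e)\ge1$ for all $e\in\Pi$. The set $\Pi$ need not be linearly independent and need not span $V$. The reflections $s_ex=x-2(x,e)e$ generate a Coxeter group $W$, and every finitely generated Coxeter group arises in this way \cite[\S1.3]{Dyer}. This setting includes the finite reflection groups, the Weyl groups of symmetrizable Kac--Moody algebras, and all hyperbolic reflection groups whose fundamental polyhedron has finitely many walls.

For $J\subseteq\Pi$ let $\spn J$ be the linear span of $J$, let $\spn J_+$ be the set of its nonnegative combinations, and let $W_J$ be the group generated by the $s_e$, $e\in J$. The fundamental chamber is $C=\{x:(x,e)\ge0\text{ for all }e\in\Pi\}$. Its interior is $C^\circ$ and its dual cone is $C^*=\spn\Pi_+$. For $x\in C$ put $J(x)=\{e\in\Pi:(x,e)=0\}$. Such subsets of $\Pi$ are called \emph{facial}. We also put
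$$K=C^*\cap(-C),\qquad Z=\bigcap_{w\in W}wC^*.$$
The set $WK$ is the imaginary cone of $W$, and $Z$ is its closure; see \cite[Ch.~5]{Kac} and \cite{Dyer}. We shall use only the definitions of $K$ and $Z$.

To a subset $J\subseteq\Pi$ we attach the relatively open cones
\begin{gather*}
C_J^\circ=\{x\in C:J(x)=J\},\\
K_J^\circ=\Bigl\{z=\sum_{e\in J}z_ee:\ z_e>0\text{ and }(z,e)<0\text{ for all }e\in J\Bigr\}.
\end{gather*}
In particular $C_\varnothing^\circ=C^\circ$ and $K_\varnothing^\circ=\{0\}$. Let $\cJ$ be the family of those $J$ for which both cones are nonempty. By \cite[Theorem 4.3]{Kac}, these are the facial sets all of whose connected components are of indefinite type. The \emph{tiles} are the relatively open polyhedral cones
$$T_{J,w}=(1-w)C_J^\circ+(1+w)K_J^\circ,\qquad J\in\cJ,\quad w\in W.$$
We call a triple $(x;z;\xi)$ \emph{admissible} if
$$x\in C,\quad z\in K,\quad \xi\in Z,\qquad (x,z)=(x,\xi)=(z,\xi)=\xi^2=0.$$
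An admissible triple is \emph{singular} if $\xi\ne0$. It is \emph{regular} if $\xi=0$, $x\in C_J^\circ$ and $z\in K_J^\circ$ for some $J$. Finally, let
$$E=\{(1-w)x+(1+w)z+w\xi:\ w\in W,\ (x;z;\xi)\text{ is singular}\}.$$
Our main result is that for every group $W$ as above
$$C^*=E\sqcup\bigsqcup_{J\in\cJ}\ \bigsqcup_{w\in W}T_{J,w},$$
and that $E$ has measure zero in $\spn\Pi$.

For finite $W$ only the tiles $T_{\varnothing,w}=(1-w)C^\circ$ remain, and this is the theorem of Waldspurger \cite{Wald}. Meinrenken \cite{Mein} proved its counterpart for the alcove of an affine Weyl group, and McKeown \cite{McK} studied the combinatorics of both tilings. The closest earlier result is due to Bibikov and Zhgoon \cite[Theorem 3]{BZ}. For a cocompact hyperbolic group they tiled the spacelike part of $C^*$ by the cones $(1-w)C^\circ$, and the timelike part by the cones $(-1-w)C^\circ$. These are our tiles with $J=\varnothing$ and $J=\Pi$. They also constructed uncovered points for groups with cusps. We know of no earlier result that determines the union of the cones $(1-w)C^\circ$ for a non-cocompact hyperbolic group, or for a general Coxeter group. Groups with infinitely many simple reflections are not treated here.

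In Section~\ref{s.fixed} we extend the ``Fixed point lemma'' of \cite{BZ} to all our groups, using convex separation in place of Brouwer's theorem. In Section~\ref{s.tilings} we deduce the tiling and work it out for hyperbolic groups of finite covolume. In Section~\ref{s.properties} we show that $E$ has measure zero, find all groups for which the cones $(1-w)C^\circ$ fill the spacelike part of $C^*$, and prove that the invariant form cannot be dropped.

\section{Fixed point lemma}\label{s.fixed}

We write $u\le v$ if $v-u\in C^*$, and $Wb\le y$ if $wb\le y$ for all $w\in W$. Since $(\rho,\cdot)$ is positive on $C^*\setminus\{0\}$, this is a partial order with compact intervals. Two observations will be used without comment. If $u\in\spn I_+$ and $e\in\Pi\setminus I$, then $(u,e)\le0$. If $x\in C$, then $C^*\cap x^\perp=\spn{J(x)}_+$.

From the theory of Coxeter groups we need one standard fact (see \cite[Ch.~V, \S4]{Bou} and \cite[\S1]{Dyer}). If $w=s_{e_1}\cdots s_{e_k}$ is a reduced word in $W_I$, then all the roots $\beta_j=s_{e_1}\cdots s_{e_{j-1}}e_j$ lie in $\spn I_+$. The first lemma collects its familiar consequences.

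\begin{lemma}\label{l.basic}
If $w\in W_I$ and $(p,e)\ge0$ for all $e\in I$, then $p-wp\in\spn I_+$. If $p\in C^\circ$ and $w\ne1$, then $wp\ne p$. For every $c\in\R$ only finitely many $w\in W$ satisfy $(w\rho,\rho)\ge c$.
\end{lemma}

\begin{proof}
The first two claims follow from the identity $p-wp=2\sum_j(p,e_j)\beta_j$. If $\beta_j=\sum c_ee$ with $c_e\ge0$, then $1=\beta_j^2\le\sum c_e^2$, so $(\beta_j,\rho)\ge\sum c_e\ge1$. Hence $(\rho-w\rho,\rho)\ge2k$, where $k$ is the length of $w$.
\end{proof}

In particular $wz\ge z$ for $z\in K$, so that $K\subseteq Z$. The next two lemmas describe the orbits that are bounded above. Limits of orbits inside $Z$, which correspond to the case $y=0$ of Lemma~\ref{l.bounded}(b), are studied in detail in \cite{Fu}.

\begin{lemma}\label{l.dominant}
Let $I\subseteq\Pi$ and $W_Ib\le y$. Suppose that $(vb,e)\ge0$ for all $v\in W_I$ and $e\in\Pi\setminus I$. Then for every $t>0$ there is $v\in W_I$ with $v(b+t\rho)\in C$.
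\end{lemma}

\begin{proof}
We have $(v(b+t\rho),\rho)\le(y,\rho)+t(v\rho,\rho)$. By Lemma~\ref{l.basic} the left side attains its maximum over $v\in W_I$. Let $q=v(b+t\rho)$ be a maximizer. For $e\in I$ the inequality $(s_eq,\rho)\le(q,\rho)$ gives $(q,e)\ge0$. For $e\notin I$ we have $(v\rho,e)\ge(\rho,e)>0$, because $\rho-v\rho\in\spn I_+$. So again $(q,e)\ge0$.
\end{proof}

\begin{lemma}\label{l.bounded}
{\rm(a)} Suppose that $(y,e)\ge0$ for all $e\in\Pi\setminus I$, and $y-vb\in\spn I_+$ for all $v\in W_I$. Then $Wb\le y$.

{\rm(b)} If $Wb\le y$, then $b=w(p-\zeta)$ for some $w\in W$, $p\in C$ and $\zeta\in Z$ with $p\le y$ and $(p,\zeta)=\zeta^2=0$.
\end{lemma}

\begin{proof}
(a) For $v\in W_I$ and $e\notin I$ we have $(vb,e)\ge(y,e)\ge0$. Take $v$ from Lemma~\ref{l.dominant}. By Lemma~\ref{l.basic}, $w(b+t\rho)\le v(b+t\rho)\le y+t\rho$ for all $w\in W$. Let $t\to0$.

(b) Lemma~\ref{l.dominant} with $I=\Pi$ gives vectors $q_t=w_t(b+t\rho)\in C$. For all $w\in W$,
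$$w(b+t\rho)\le q_t\le w_tb+t\rho\le y+t\rho.$$
Thus $b\le q_t-t\rho\le y$, and $q_t$ converges to some $p\in C$ along a sequence $t\to0$. In the limit $Wb\le p\le y$ and $p^2=b^2$. Since $q_t-t\rho\le w_tb\le p$, we also have $w_tb\to p$.

Put $I=J(p)$. Choose $b_0\in Wb$ so close to $p$ that $\zeta=p-b_0$ satisfies $(\zeta,p)\le(p,e)^2$ for all $e\notin I$. For $v\in W_I$ the vector $v\zeta=p-vb_0$ lies in $C^*$; write it as $\sum c_ee$ with $c_e\ge0$. For $e\notin I$ we have $c_e(p,e)\le(v\zeta,p)=(\zeta,p)$. Therefore $(v\zeta,e)\le c_e\le(p,e)$, that is, $(vb_0,e)\ge0$. By Lemma~\ref{l.dominant}, for each $t>0$ there is $v\in W_I$ with $v(b_0+t\rho)\in C$. Then for all $w\in W$
$$(w(b_0+t\rho),p)\le(v(b_0+t\rho),p)=(b_0+t\rho,p).$$
Letting first $t\to0$ and then $wb_0\to p$, we get $p^2\le(b_0,p)$. Hence $(\zeta,p)=0$, and $b_0^2=p^2$ gives $\zeta^2=0$. Moreover $W_I\zeta\subseteq C^*\cap p^\perp=\spn I_+$. Part (a), applied to the vectors $0$ and $-\zeta$, shows that $\zeta\in Z$.
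\end{proof}

Taking $y=0$ and $b=-\xi$ in (b), we recover the known inequality
\begin{equation}\label{e.Z}
\xi^2\le0\qquad\text{for all }\xi\in Z.
\end{equation}
Indeed, $\xi^2=p^2$ with $p\in C$ and $-p\in C^*$.

The following inequality is the reason for the shape of the tiles. Its proof uses a classical identity for matrices with nonpositive off-diagonal entries, of the kind used by Kac \cite{Kac80} to study the cone $K$.

\begin{lemma}\label{l.key}
Let $x,p\in C$, $z,r\in C^*$ and $x=p+z+r$. Then $(x+z)^2\ge p^2$. In the case of equality $z,r\in K$ and $(x,z)=(x,r)=(z,r)=r^2=0$.
\end{lemma}

\begin{proof}
Put $k=z+r=x-p$. We can write $z=\sum t_ek_ee$ and $r=\sum(1-t_e)k_ee$ with $k_e\ge0$ and $0\le t_e\le1$. Then
$$z^2=\sum_et_e^2k_e(k,e)+\Delta,\qquad\text{where}\quad \Delta=-\sum_{\{e,f\}}k_ek_f(e,f)(t_e-t_f)^2\ge0.$$
The last sum is over unordered pairs of distinct elements of $\Pi$. Since $(x+z)^2-p^2=(k,x+p)+2(x,z)+z^2$ and $(k,e)=(x,e)-(p,e)$, we obtain
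$$(x+z)^2-p^2=\sum_ek_e\bigl((1+t_e)^2(x,e)+(1-t_e^2)(p,e)\bigr)+\Delta\ge0.$$
Suppose that equality holds, and let $k_e>0$. Then $(x,e)=0$ and $(1-t_e)(p,e)=0$. Also $t_f=t_e$ whenever $k_f(e,f)\ne0$. Hence
$$(z,e)=t_e(k,e)=-t_e(p,e)\le0,\qquad (r,e)=-(1-t_e)(p,e)=0.$$
If $k_e=0$, then $(z,e)\le0$ and $(r,e)\le0$ automatically. So $z,r\in K$. Both $x$ and $r$ are orthogonal to every $e$ with $k_e>0$, and therefore to $z$ and $r$.
\end{proof}

Our substitute for Brouwer's theorem is a geometric form of Tucker's theorem on self-dual systems of linear inequalities \cite{Tucker}.

\begin{lemma}\label{l.separation}
Let $B$ be a nondegenerate symmetric form on a finite-dimensional real space, and let $M$ be a subspace with $M^\perp=M$. Let $G$ be a set of vectors such that the numbers $B(g,g')$, $g,g'\in G$, are nonnegative and not all zero. Then there is $l\in M$ such that the numbers $B(l,g)$, $g\in G$, are nonnegative and not all zero.
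\end{lemma}

\begin{proof}
Let $\Gamma$ be the convex cone generated by $G$, and choose $g,g'\in G$ with $B(g,g')>0$. If $d$ is in the relative interior of $\Gamma$, then $d-\eps(g+g')\in\Gamma$ for some $\eps>0$, so $B(d,d)\ge2\eps^2B(g,g')>0$. Thus $M$ does not meet the relative interior of $\Gamma$. By the separation theorem \cite[Theorem 11.2]{Rock}, some linear function $B(l,\cdot)$ vanishes on $M$ and is positive on this relative interior. Then $l\in M^\perp=M$ is as required.
\end{proof}

Call a subspace $L\subset V\oplus V$ \emph{Lagrangian} if $\dim L=n$ and $a^2=b^2$ for all $(a;b)\in L$. A \emph{solution} for $L$ is an admissible triple $(x;z;\xi)$ together with an element $w\in W$ such that
$$\bigl(x+z;\ w(x-z-\xi)\bigr)\in L.$$
A solution is called regular or singular if its triple is. For example, the graph of any $g\in O(V)$ is Lagrangian. For this graph a regular solution with $J(x)=\varnothing$ is the same thing as a fixed point $x\in C^\circ$ of $w^{-1}g$. So the next lemma generalizes the spherical and hyperbolic cases of \cite[Lemma 2]{BZ}; for finite groups it goes back to the lemma of \cite{Wald}. Step 2 of the proof adapts the uniqueness argument of \cite{BZ}.

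\begin{lemma}[Fixed point lemma]\label{l.fixed}
Every Lagrangian subspace $L$ has a regular solution or a singular solution, but not both. All regular solutions have the same element $w$ and the same set $J(x)$.
\end{lemma}

\begin{proof}
1. Consider the convex cone
$$S=\{(x;z;b):\ x\in C,\ z\in C^*,\ Wb\le x-z,\ (x+z;b)\in L\}.$$
It contains $0$. We claim that every point of $S$ comes from a solution, in the sense that $b=w(x-z-\xi)$ with $(x;z;\xi)$ admissible.

By Lemma~\ref{l.bounded}(b) we have $b=w(p-\zeta)$ with $r=x-z-p\in C^*$. Since $(x+z)^2=b^2=p^2$, we are in the equality case of Lemma~\ref{l.key}. In particular $x$, $-z$ and $-r$ lie in $C$. The vector $\zeta\in C^*$ is orthogonal to their sum $p$, hence to each of them. So $\xi=r+\zeta$ is as required.

2. Let $(x;z;0)$, $w$ be a regular solution, and let $(x';z';\xi')$, $w'$ be any solution. Put $p=x-z$, $p'=x'-z'$ and $v=w^{-1}w'$. Then $p'\in C$, and regularity gives $p\in C^\circ$. Polarizing the equation $a^2=b^2$ on $L$, we get
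\begin{align*}
0&=(x+z,x'+z')-(wp,w'(p'-\xi'))\\
&=2(x,z')+2(z,x')+(p,p'-vp')+(p,v\xi').
\end{align*}
All four terms are nonnegative, so they vanish. Hence $\xi'=0$, $vp'=p'$ and $J(x)\subseteq J(x')$. Thus no solution is singular. If the second solution is also regular, then $p'\in C^\circ$, so $v=1$, and $J(x)=J(x')$ by symmetry.

3. Suppose that there are no singular solutions. Take a point $\sigma=(x;z;b)$ in the relative interior of $S$. By step 1 we have $z\in K$, $(x,z)=0$ and $b=wp$, where $p=x-z\in C$. We shall prove that this solution is regular. Applying $w^{-1}$ to the second component of $L$, we may assume that $b=p$. Put $J=J(x)$ and $I=J(p)$.

Equip $V^4$ with the nondegenerate form
$$B\bigl((x_1;z_1;y_1;b_1),(x_2;z_2;y_2;b_2)\bigr)=2(x_1,z_2)+2(z_1,x_2)+(y_1,y_2)-(b_1,b_2).$$
The subspace $M=\{(x';z';x'-z';b'):(x'+z';b')\in L\}$ has dimension $2n$. It is isotropic, because $4(x',z')+(x'-z')^2=(x'+z')^2$. Hence $M^\perp=M$. Let $G$ consist of the following vectors:
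\begin{itemize}
\item[] $(h;0;0;0)$, where $h\in C\cap z^\perp$;
\item[] $(0;e;0;0)$, where $e\in J$;
\item[] $(0;0;q;vq)$, where $v\in W_I$ and $(q,f)\ge0$ for all $f\in I$.
\end{itemize}
The only products of elements of $G$ that can be nonzero are $2(h,e)$ and $(q,q'-v^{-1}v'q')$. They are nonnegative, the latter by Lemma~\ref{l.basic}. We claim that they all vanish.

If not, take $l=(x';z';x'-z';b')\in M$ from Lemma~\ref{l.separation}. By duality of polyhedral cones, the inequalities $B(l,g)\ge0$ say that
\begin{gather*}
z'\in C^*+\R z,\qquad (x',e)\ge0\ \text{ for }e\in J,\\
x'-z'-vb'\in\spn I_+\ \text{ for }v\in W_I.
\end{gather*}
So for small $\eps>0$ we have $x+\eps x'\in C$ and $z+\eps z'\in C^*$. The vector $y=p+\eps(x'-z')$ satisfies $(y,e)>0$ for $e\notin I$, and
$$y-v(p+\eps b')=\eps(x'-z'-vb')\in\spn I_+\qquad\text{for all }v\in W_I.$$
By Lemma~\ref{l.bounded}(a), $W(p+\eps b')\le y$. Thus $\sigma+\eps\sigma'\in S$, where $\sigma'=(x';z';b')$. Since $\sigma$ is in the relative interior of $S$, also $\sigma-\eps\sigma'\in S$ for small $\eps>0$. This gives the opposite inequalities: $(z',h)\le0$ for $h\in C\cap z^\perp$, $(x',e)\le0$ for $e\in J$, and $x'-z'-vb'\le0$ for $v\in W_I$. Hence $B(l,g)=0$ for all $g\in G$, contrary to the choice of $l$. The claim is proved.

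It follows that $I=\varnothing$, since for $f\in I$ the product $(\rho,\rho-s_f\rho)$ would be positive. It also follows that $C\cap z^\perp\subseteq J^\perp$. This means that the smallest face of $C^*$ containing $z$ contains $J$. As $z$ lies in the face $C^*\cap x^\perp=\spn J_+$, it lies in the relative interior of $\spn J_+$. So $z$ is a combination of all the elements of $J$ with positive coefficients. Finally, $(z,e)=-(p,e)<0$ for $e\in J$. Thus $z\in K_J^\circ$, and the solution is regular.
\end{proof}

\section{Tilings related to Coxeter groups}\label{s.tilings}

Bibikov and Zhgoon obtain their tilings by applying their lemma to the reflection $s_u$. We follow the same plan, with a subspace $L_u$ that is the graph of $s_u$ when $u^2\ne0$ and still makes sense when $u$ is isotropic.

\begin{theorem}\label{t.main}
For every group $W$ as in the introduction,
$$C^*=E\sqcup\bigsqcup_{J\in\cJ}\ \bigsqcup_{w\in W}\bigl((1-w)C_J^\circ+(1+w)K_J^\circ\bigr).$$
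\end{theorem}

\begin{proof}
For a regular or singular triple $(x;z;\xi)$ and $w\in W$ put
$$p=x-z,\qquad a=x+z,\qquad b=w(p-\xi).$$
Then $a^2=b^2$ and
\begin{equation}\label{e.sum}
a-b=(1-w)x+(1+w)z+w\xi=2z+(p-wp)+w\xi.
\end{equation}
The three terms on the right lie in $C^*$. So $E$ and all the tiles are contained in $C^*$. Moreover $a-b=0$ only if $z=\xi=0$ and $wx=x$, which forces $x\in C^\circ$ and $w=1$. Hence $0\notin E$, and $T_{\varnothing,1}=\{0\}$ is the only tile containing $0$.

Now let $u\in C^*\setminus\{0\}$. The subspace
$$L_u=\{(a;b):\ a-b\in\R u,\ (a+b,u)=0\}$$
is Lagrangian. If the vector \eqref{e.sum} equals $u$, then $(a+b,u)=a^2-b^2=0$, and we have a solution for $L_u$. By Lemma~\ref{l.fixed}, the point $u$ therefore belongs to at most one of the sets $E$, $T_{J,w}$.

By the same lemma, $L_u$ has a regular or singular solution. For this solution $a-b=tu$, and $t\ge0$ by \eqref{e.sum}. If $t=0$, then $a=b=x\in C^\circ$ and $(x,u)=0$, which is impossible. So $t>0$. Dividing the triple by $t$, we see that $u$ lies in a tile or in $E$.
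\end{proof}

\begin{corollary}[Waldspurger \cite{Wald}]
If the form is positive definite, then $C^*=\bigsqcup_{w\in W}(1-w)C^\circ$.
\end{corollary}

\begin{proof}
By \eqref{e.Z} we have $K=Z=\{0\}$, so $\cJ=\{\varnothing\}$ and $E=\varnothing$.
\end{proof}

\begin{remark}
Suppose that the form is nondegenerate on $\spn J$. Let $\tau_J$ be the involution equal to $-1$ on $\spn J$ and to $1$ on $J^\perp$. Then $C_J^\circ-K_J^\circ$ is an open subcone of $C^\circ$, and
$$T_{J,w}=(\tau_J-w)(C_J^\circ-K_J^\circ).$$
In this sense the tiles interpolate between the cones $(1-w)C^\circ$ and $(-1-w)C^\circ$.
\end{remark}

We turn to the hyperbolic case. Let the form have signature $(n-1,1)$. Write the cone $\cK=\{x:x^2\le0\}$ as $\cK_+\cup\cK_-$, where $\cK_+$ and $\cK_-=-\cK_+$ are convex, and assume that $\rho\in\cK_+^\circ$. Then $W$ acts on the hyperbolic space $X=\{x\in\cK_+:x^2=-1\}$ with fundamental polyhedron $D=C\cap X$. We consider the case $C\subseteq\cK_+$, in which $D$ has finite volume. Choose one nonzero vector on each isotropic ray of $C$, and call the resulting set $O$. It is the set of ideal vertices of $D$.

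\begin{theorem}\label{t.volume}
Let $W$ be a hyperbolic reflection group of finite covolume. Then
\begin{align*}
C^*\setminus\cK_-&=\bigsqcup_{w\ne1}(1-w)C^\circ\ \sqcup\ \bigsqcup_{o,\,o'}\{\lambda o-\mu o':0<\lambda<\mu\},\\
\cK_-^\circ&=\bigsqcup_{w\in W}(-1-w)C^\circ\ \sqcup\ \bigsqcup_{o,\,o'}\{-\lambda o-\mu o':0<\lambda<\mu\},
\end{align*}
where $o$ runs over $O$ and $o'$ runs over $Wo\setminus\{o\}$.
\end{theorem}

\begin{proof}
Since $C\subseteq\cK_+$ and $\rho\in\cK_+^\circ$, we have $C^*\cap\cK=\cK_-$. This cone is $W$-invariant, so \eqref{e.Z} gives $Z=\cK_-$. Also $K=-C$. If $J\in\cJ$ is nonempty, then any $z\in K_J^\circ$ has $z^2<0$, and the only vector of $C$ orthogonal to $z$ is $0$. Hence $J=\Pi$. We have $C_\Pi^\circ=\{0\}$ and $K_\Pi^\circ=-C^\circ$. So the tiles are the cones $(1-w)C^\circ$ and $(-1-w)C^\circ$. The latter lie in $\cK_-^\circ$. For $w\ne1$ the former lie outside $\cK$, because $u=(1-w)x$ satisfies $u^2=2(x,u)>0$.

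In a singular triple, $\xi$ is a nonzero vector of $\partial\cK_-$. The vectors $x,z\in\cK$ are orthogonal to $\xi$, hence proportional to it. The triples with $x=z=0$ contribute $\partial\cK_-\setminus\{0\}$ to $E$. The others have the form
\begin{equation}\label{e.cusp}
x=so,\quad z=-to,\quad \xi=-co,\qquad o\in O,\quad s,t\ge0,\quad c>0.
\end{equation}
They contribute the vectors $(s-t)o-(s+t+c)wo$. Thus $E$ is the union of $\partial\cK_-\setminus\{0\}$ and the set of all vectors $u=\lambda o-\mu wo$ with $|\lambda|<\mu$.

If $(o,wo)=0$, then $wo$ is a positive multiple of $o$. Both vectors then lie in $C$, and $wo=o$ by Lemma~\ref{l.basic}. So $u^2=-2\lambda\mu(o,wo)$ vanishes if $wo=o$, and has the sign of $\lambda$ otherwise. The two equalities now follow from Theorem~\ref{t.main}, once we check that the sectors are pairwise disjoint.

Let $\lambda o-\mu o'=\lambda_1o_1-\mu_1o_1'$, where $|\lambda|<\mu$, $|\lambda_1|<\mu_1$, $o'\in Wo$ and $o_1'\in Wo_1$. Squaring the equality $\lambda o-\lambda_1o_1=\mu o'-\mu_1o_1'$ gives $\lambda\lambda_1(o,o_1)=\mu\mu_1(o',o_1')$. By Lemma~\ref{l.basic} we have $(o',o_1')\le(o,o_1)\le0$. So both products vanish, whence $o=o_1$ and $o'=o_1'$.
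\end{proof}

For $O=\varnothing$ this is \cite[Theorem 3]{BZ}. The uncovered points constructed in \cite{BZ} lie in the sectors for which $o'$ is the image of $o$ under a reflection. We can also say exactly when the original Fixed point lemma fails.

\begin{corollary}
Let $W$ be a hyperbolic reflection group of finite covolume, and let $g\in O(V)$ preserve $X$. Exactly one of the following holds:

{\rm(i)} there is $w\in W$, necessarily unique, such that $w^{-1}g$ has a fixed point in the interior of $D$;

{\rm(ii)} there are $w\in W$, $o\in O$ and $\kappa>1$ such that $w^{-1}go=\kappa o$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l.fixed} to the graph of $g$. A regular solution with $J=\Pi$ would give $gz=-wz$, which is impossible because $g$ and $w$ preserve $\cK_-$. Regular solutions with $J=\varnothing$ correspond to (i). A singular solution cannot have $x=z=0$, so it has the form \eqref{e.cusp} with $(s-t)go=(s+t+c)wo$. This implies (ii). Conversely, (ii) gives the singular solution with $x=o$, $z=0$ and $\xi=(1-\kappa)o$.
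\end{proof}

\section{Properties of the decomposition}\label{s.properties}

We return to forms of arbitrary signature, and first show that the tiles fill almost all of $C^*$.

\begin{proposition}\label{p.null}
The set $E$ is contained in a countable union of hyperplanes and quadric hypersurfaces of $\spn\Pi$. In particular it has measure zero in $\spn\Pi$.
\end{proposition}

\begin{proof}
Let $(x;z;\xi)$ be singular, $J=J(x)$ and $I=J(x-z)$. Since $x$ and $-z$ lie in $C$, we have $I\subseteq J$ and $z\in I^\perp$. Also $z\in\spn J$ and $\xi\in\spn I$, so $I\ne\varnothing$. Fix $I$, $J$ and $w$; there are countably many choices. The formula $(1-w)x+(1+w)z+w\xi$ defines a linear map $\psi\colon R\to\spn\Pi$, where
$$R=(J^\perp/\Pi^\perp)\oplus(\spn J\cap I^\perp)\oplus\spn I.$$
Put $N=\spn I\cap J^\perp$. Computing the rank of the pairing between $\spn I$ and $\spn J$ in two ways gives
$$\dim(\spn J\cap I^\perp)=\dim\spn J-\dim\spn I+\dim N.$$
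Hence $\dim R=\dim\spn\Pi+\dim N$. The map $\psi$ vanishes on the subspace $N'=\{(\nu;-\nu;2\nu):\nu\in N\}$. The quadratic form $\xi^2$ descends to $R/N'$, and it is nonzero because $I\ne\varnothing$. Since $\dim R/N'=\dim\spn\Pi$, the induced map $R/N'\to\spn\Pi$ either has its image in a hyperplane or is an isomorphism. In the second case it takes the set $\xi^2=0$ to a quadric hypersurface.
\end{proof}

Next we ask when the formula of \cite{BZ} holds without correction. Put
$$\Omega=\bigsqcup_{w\ne1}(1-w)C^\circ,\qquad P=\{u\in C^*:u^2>0\}.$$
The identity $u^2=2(x,u)$ for $u=(1-w)x$ shows that $\Omega\subseteq P$. We shall use the following observation. Replacing the coefficients of a combination of elements of $J$ by their absolute values does not increase its square. So if the Gram matrix of $J$ is not positive definite, then $\spn J_+$ contains a nonzero vector $r$ with $r^2\le0$. If it is not positive semidefinite, we can take $r^2<0$.

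\begin{theorem}\label{t.when}
{\rm(i)} We have $\Omega=P$ if and only if every facial set $J\ne\Pi$ has a positive definite Gram matrix.

{\rm(ii)} The set $P\setminus\Omega$ has measure zero in $\spn\Pi$ if and only if every facial set $J\ne\Pi$ has a positive semidefinite Gram matrix.
\end{theorem}

\begin{proof}
Let $u\in P\setminus\Omega$. By Theorem~\ref{t.main}, $u=(1-w)x+(1+w)z+w\xi$ for a regular or singular triple in which $\eta=z+\xi$ is a nonzero vector of $Z$. If $J(x)=\Pi$, then $u=z+w\eta\in Z$, contrary to \eqref{e.Z}. So $J(x)\ne\Pi$. Since $\eta\in\spn{J(x)}_+$ and $\eta^2\le0$, the Gram matrix of $J(x)$ is not positive definite. If $u\notin E$, then $\eta^2=z^2<0$, and this matrix is not positive semidefinite. Together with Proposition~\ref{p.null}, this proves that both conditions are sufficient.

Conversely, let $J\ne\Pi$ be facial. Take $x\in C_J^\circ$ and $e\in\Pi\setminus J$. For $r\in C^*\setminus\{0\}$ put $u=(1-s_e)x+r$. Then $u\in P$ if $r$ is small. Suppose that $u=(1-w)x_1$ with $x_1\in C^\circ$. Squaring the equality $x_1-(x+r)=wx_1-s_ex$, we get
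$$2(x,r)+r^2=2(x_1,r)+2(x_1,x-w^{-1}s_ex)>0.$$
Hence $u\in P\setminus\Omega$ for every small nonzero $r\in C^*$ with $2(x,r)+r^2\le0$. If the Gram matrix of $J$ is not positive definite, such an $r$ exists in $\spn J_+$. If it is not positive semidefinite, the inequality can be made strict, and then it holds on a nonempty relatively open subset of $C^*$.
\end{proof}

\begin{corollary}
Let $W$ be a hyperbolic reflection group such that $\Pi$ spans $V$. Then $\Omega=P$ if and only if $D$ is compact, and $P\setminus\Omega$ has measure zero if and only if $D$ has finite volume.
\end{corollary}

\begin{proof}
The facial sets other than $\Pi$ are the sets $J(x)$ with $x\in C\setminus\{0\}$. If $x^2<0$, the form is positive definite on $x^\perp$, and by the observation above so is the Gram matrix of $J(x)$. If $x^2=0$, both are positive semidefinite. So compactness and finite volume imply the conditions of Theorem~\ref{t.when}(i) and (ii), respectively.

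For the converse, note that $C^*$ contains a vector $r$ with $r^2<0$. Since $(r,\rho)>0$, it lies in $\cK_-^\circ$, and therefore $C\cap\cK_-=\{0\}$. The cone $C$ is generated by its edges. If $x$ spans an edge, then $J(x)$ spans $x^\perp$. So the condition in (i) forces $x\in\cK_+^\circ$, and the condition in (ii) forces $x\in\cK_+$.
\end{proof}

Finally, the cones $(1-w)C^\circ$ make sense for the linear reflection groups of Vinberg \cite{Vin}, which need not preserve a form. We show that the first assertion of any tiling theorem, namely disjointness, already forces the Cartan matrix to be symmetrizable. Let $V$ be a real vector space, let $\alpha_1,\dots,\alpha_k\in V$, and let $\varphi_1,\dots,\varphi_k\in V^*$ be linearly independent. Assume that the numbers $a_{ij}=\varphi_i(\alpha_j)$ satisfy $a_{ii}=2$, that $a_{ij}\le0$ for $i\ne j$, and that $a_{ij}=0$ implies $a_{ji}=0$. Let $W$ be generated by the reflections $s_ix=x-\varphi_i(x)\alpha_i$, and let $C^\circ=\{x:\varphi_i(x)>0\text{ for all }i\}$.

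\begin{theorem}\label{t.symm}
If the cones $(1-w)C^\circ$, $w\in W$, are pairwise disjoint, then there are numbers $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$ for all $i,j$.
\end{theorem}

\begin{proof}
1. We show that $(1-w)m=\alpha_i$ implies $\varphi_i(m)=1$. Suppose not. We have $(1-w^{-1})(\alpha_i-m)=\alpha_i$ and $\varphi_i(\alpha_i-m)=2-\varphi_i(m)$, so we may assume that $\varphi_i(m)>1$. Choose $x$ with $\varphi_i(x)=\eps$ and $\varphi_j(x)=1$ for $j\ne i$, and put $x'=x+\eps(m-\alpha_i)$. Then $\varphi_i(x')=\eps(\varphi_i(m)-1)$, so $x,x'\in C^\circ$ for small $\eps>0$. But
$$(1-w)x'=(1-w)x+\eps w\alpha_i=(1-ws_i)x,$$
which contradicts disjointness. Conjugating by $v\in W$, we conclude that
\begin{equation}\label{e.one}
(1-w)m=v\alpha_i\quad\text{implies}\quad\varphi_i(v^{-1}m)=1.
\end{equation}

2. Join $i\ne j$ by an edge if $a_{ij}\ne0$. If $w$ is a product of the $s_j$ from one connected component, then $(1-w)x$ depends only on the corresponding $\varphi_j(x)$. So we may assume that the graph is connected. Number the vertices so that each $j>1$ is joined to a smaller one, and put $v=s_k\cdots s_2$. Then $v\alpha_1=\sum b_j\alpha_j$ and $\varphi_1\circ v^{-1}=\sum c_j\varphi_j$, where $b_1=c_1=1$ and, for $j>1$,
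$$b_j=-\sum_{l<j}a_{jl}b_l>0,\qquad c_j=-\sum_{l<j}c_la_{lj}>0.$$
Let $\prec$ be any linear order on the vertices. Let $w$ be the Coxeter element that applies the reflections $s_j$ in this order. Choose $m$ with $\varphi_j(m)=b_j+\sum_{l\prec j}a_{jl}b_l$ for all $j$. When the reflections are applied to $m$ one by one, $s_j$ subtracts $b_j\alpha_j$. Hence $(1-w)m=v\alpha_1$, and \eqref{e.one} gives
$$\sum_jc_jb_j+\sum_{l\prec j}c_ja_{jl}b_l=1.$$
Compare two orders that differ only by exchanging two consecutive vertices $i$ and $j$. We get $c_ia_{ij}b_j=c_ja_{ji}b_i$, so the numbers $d_i=c_i/b_i$ are as required.
\end{proof}

\begin{corollary}
For the Weyl group of a Kac--Moody algebra, acting on the real dual of the Cartan subalgebra, the cones $(1-w)C^\circ$ are pairwise disjoint if and only if the generalized Cartan matrix is symmetrizable.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{t.symm}. In the symmetrizable case there is a nondegenerate invariant form for which the simple roots have positive squares \cite[Ch.~2]{Kac}. The normalized simple roots satisfy the conditions of the introduction, and Theorem~\ref{t.main} applies.
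\end{proof}

\end{document}
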